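\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\w}{\omega}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\lb}{\lambda}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[The three bifurcation diagrams of d-concave equations]
{A Short Proof of the Bifurcation Trichotomy\\
for D-Concave Nonautonomous Scalar\\
Ordinary Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Due\~nas, N\'u\~nez and Obaya proved that a coercive and strictly d-concave
family $x'=f(\w{\cdot}t,x)+\lb x$ over a minimal flow, with $f(\cdot,0)=0$, has
one of three global bifurcation diagrams: saddle-node and transcritical,
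classical pitchfork, or generalized pitchfork. A short self-contained proof of
their theorem is given. It rests on a linear equation satisfied by the quotient
of two solutions, and it needs neither ergodic theory nor an auxiliary
bifurcation problem. It also applies under a weaker hypothesis, the concavity of
$f(\w,x)/x$ in place of that of $f_x(\w,x)$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Concavity is one of the few assumptions under which the bifurcations of a
nonautonomous scalar equation can be described globally. For a concave
right-hand side the typical pattern is the saddle-node, studied in \cite{ao},
\cite{aj}, \cite{lno} and \cite{no}, among other works. When it is the
derivative of the right-hand side that is concave (\emph{d-concavity}),
transcritical and pitchfork patterns occur. Their theory was developed by
Due\~nas, N\'u\~nez and Obaya in \cite{dno1,dno2}; see also \cite{thesis}. This
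paper gives a simpler proof of the main theorem of \cite{dno2}.

The setting is the skewproduct formalism. A recurrent time dependence is encoded
by a minimal flow $(t,\w)\mapsto\w{\cdot}t$ on a compact metric space $\Omega$,
and the equations
\[
 x'=f(\w{\cdot}t,x)+\lb x\,,\qquad\w\in\Omega\,,
\]
define a flow on $\Omega\times\R$ for each $\lb$. Its minimal sets take the place
of the critical points of an autonomous equation, and the problem is to follow
them, together with the global attractor, as $\lb$ varies. If $f(\cdot,0)=0$,
then $\M_0=\Omega\times\{0\}$ is always minimal, and it is nonhyperbolic exactly
for $\lb$ in a compact interval $[\lb_-,\lb_+]$.

For coercive and strictly d-concave $f$, two diagrams were found in \cite{dno1}:
a classical pitchfork, and a saddle-node followed by a transcritical bifurcation.
Theorem~3.1 of \cite{dno2} adds the generalized pitchfork, which requires
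$\lb_-<\lb_+$, and shows that the list is then complete. Its proof builds on
three parts of \cite{dno1}: the bound on the number of ergodic measures and the
signs of their Lyapunov exponents (Section~4 there), the bifurcation theory of
the additive perturbation $x'=f(\w{\cdot}t,x)+\xi$ (Section~5), and the analysis
of the first two diagrams (Section~6). The remaining case is settled by following
the semicontinuous boundary of a basin of attraction as $\lb$ varies.

None of this is needed here. We write $f=xg$, note that $g$ is concave in $x$, and
treat the half-lines $x>0$ and $x<0$ separately. If $x$ and $y$ are positive
solutions for parameter values $\lb\ge\mu$, then $r=x/y-1$ solves
\[
 r'=x\,g_x(\w{\cdot}t,x)\,r+q(t)\,,\qquad\text{with }q\ge0\,.
\]
The coefficient of $r$ is the one that governs the stability of $x$. So the
position of $x$ relative to $y$ determines its stability, and conversely. It
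follows that each half-line has a single threshold: there is no minimal set in it
below the threshold, and all the minimal sets in it are hyperbolic above the
threshold. One more identity shows that the larger of the two thresholds is
$\lb_+$. The three diagrams are the three positions that the other threshold can
have with respect to $\lb_-$ and $\lb_+$.

Several ingredients have precedents. The function $r/x=1/y-1/x$ comes from the
classical reciprocal substitution for Riccati and Abel equations, and the study of
d-concave equations by comparing solutions goes back to Pliss \cite{pliss} and
Tineo \cite{tineo}. That concavity imposes opposite stability on two separated
solutions is the basic idea of \cite{keller} and \cite{ao}, and of the
saddle-node theory cited above. One threshold for each side of $\M_0$ is already
used in \cite{dno1,dno2}, where it is defined through hyperbolicity instead of
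existence. Lemma~\ref{lem:zero} below is a pointwise counterpart of inequalities
for Lyapunov exponents in Section~4 of \cite{dno1}, and an integral inequality
involving two parameter values appears in Proposition~6.2 of \cite{dno2}. What is
offered here is the reduction of the whole classification to the equation for
$r$ and two similar identities. No result of the works just mentioned is used.

Section~\ref{sec:prel} fixes the hypotheses and collects the standard facts that
we need. Section~\ref{sec:main} contains the statement of the theorem and its
proof.

\section{Preliminaries}\label{sec:prel}
Let $(\Omega,\sigma)$ be a minimal continuous flow on a compact metric space,
with $\sigma(t,\w)=\w{\cdot}t$. We consider the equations
\begin{equation}\label{eq:main}
 x'=f(\w{\cdot}t,x)+\lb x\,,\qquad f(\w,x)=x\,g(\w,x)\,,
\end{equation}
where $g$ and $g_x$ are jointly continuous on $\Omega\times\R$ and
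\begin{enumerate}[label=\rm(g\arabic*)]
\item $g(\w,x)\to-\infty$ as $|x|\to\infty$, uniformly on $\Omega$;
\item $g(\w,\cdot)$ is concave for every $\w\in\Omega$;
\item for each compact interval $J$ there is $\w_J\in\Omega$ such that
$g(\w_J,\cdot)$ is strictly concave on $J$.
\end{enumerate}
We put $a(\w)=g(\w,0)=f_x(\w,0)$.

These conditions follow from those of \cite{dno2}. There $f$, $f_x$ and $f_{xx}$
are jointly continuous, $f(\cdot,0)=0$, and $f$ satisfies two conditions called
(Co) and (SDC)$_*$. The first one is (g1) for $g=f/x$. The second one means (see
Subsection~2.6 of \cite{dno2}) that every $f_x(\w,\cdot)$ is concave and that,
for each compact interval $J$, the set of $\w$ for which $f_{xx}(\w,\cdot)$ is
strictly decreasing on $J$ has positive measure for every ergodic measure. In
particular, this set is nonempty. The formulas
\[
 g(\w,x)=\int_0^1f_x(\w,sx)\,ds\,,\qquad
 g_x(\w,x)=\int_0^1s\,f_{xx}(\w,sx)\,ds
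\]
give the regularity of $g$, (g2), and (g3) for the intervals $J=[-R,R]$, which is
enough.

\subsection{Skewproduct flow, minimal sets and equilibria}
Let $u_\lb(t,\w,x_0)$ be the solution of \eqref{eq:main} with value $x_0$ at
$t=0$, and let $\tau_\lb(t,\w,x_0)=(\w{\cdot}t,u_\lb(t,\w,x_0))$. We speak of a
solution \emph{for $\lb$ over $\w$}. Every nonempty compact $\tau_\lb$-invariant
set projects onto $\Omega$ and contains a minimal set. Distinct minimal sets are
disjoint, and hence at positive distance. Being connected, a minimal set other
than $\M_0=\Omega\times\{0\}$ is either \emph{positive} (contained in $\{x>0\}$)
or \emph{negative}.

A map $b\colon\Omega\to\R$ is a $\tau_\lb$-\emph{equilibrium} if
$t\mapsto b(\w{\cdot}t)$ is a solution for $\lb$ over $\w$, for every $\w$. The set
on which two $\tau_\lb$-equilibria agree is $\sigma$-invariant. By continuous
dependence, a pointwise limit of uniformly bounded $\tau_{\lb_n}$-equilibria with
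$\lb_n\to\lb$ is a $\tau_\lb$-equilibrium. Two families of equilibria
\emph{collide} as $\lb\downarrow\lb_1$ (or $\lb\uparrow\lb_1$) if their difference
tends to $0$ at every point of a residual $\sigma$-invariant subset of $\Omega$.

\begin{lemma}\label{lem:cont}
Let $b$ be a bounded $\tau_\lb$-equilibrium which is a monotone limit of
continuous functions. The closure of its graph contains a minimal set $\M$, and
the section of $\M$ over $\w$ is $\{b(\w)\}$ for all $\w$ in a residual set.
\end{lemma}
\begin{proof}
The map $b$ is semicontinuous, so its continuity points form a residual set. The
closure of its graph is compact and invariant, and its section over a continuity
point $\w$ is $\{b(\w)\}$. Any minimal subset has nonempty sections.
\end{proof}

\subsection{Coercivity and global attractor}
By (g1), for each $\lb$ a band $\Omega\times[-R,R]$ is positively invariant and
absorbs the bounded sets. Hence $\tau_\lb$ has a global attractor $\A_\lb$, which
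is the union of the bounded entire orbits (see, e.g., \cite{clr}). Its sections
are intervals $[\alpha_\lb(\w),\beta_\lb(\w)]$, and $\alpha_\lb\le0\le\beta_\lb$
are bounded equilibria. For a bounded $C^1$ function $y\colon\R\to\R$,
\begin{equation}\label{eq:lower}
 y'\le y\,\big(g(\w{\cdot}t,y)+\lb\big)\ \text{ on }\R
 \quad\Longrightarrow\quad y(t)\le\beta_\lb(\w{\cdot}t)\ \text{ on }\R\,.
\end{equation}
Indeed, $y(t)\le u_\lb(s,\w{\cdot}(t-s),y(t-s))$ for $s\ge0$ by comparison, and as
$s\to\infty$ the right-hand side accumulates in the section of $\A_\lb$ over
$\w{\cdot}t$. In particular, $\beta_\mu\le\beta_\lb$ if $\mu\le\lb$.

\subsection{Hyperbolicity and spectrum}
For a continuous $h\colon\R\to\R$, we write $h\prec0$ if there are $c,C>0$ with
\begin{equation}\label{eq:prec}
 \int_s^t h(\xi)\,d\xi\le C-c\,(t-s)\qquad\text{whenever }s\le t\,,
\end{equation}
and $h\succ0$ if $-h\prec0$. The relation $h\prec0$ is preserved by multiplication
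by a positive constant, and by the addition of a nonpositive function, of a
function $\prec0$, of the derivative of a bounded function, or of a small enough
constant. If $h$ is a continuous function on $\Omega\times\R$ evaluated along a
bounded orbit, then \eqref{eq:prec} passes, with the same constants, to all the
orbits in the closure of that one.

A $\tau_\lb$-minimal set $\M$ is \emph{hyperbolic attractive} if there are
$\rho,c,C>0$ such that
\begin{equation}\label{eq:hyp}
 |u_\lb(t,\w,y)-u_\lb(t,\w,x)|\le Ce^{-c|t|}\,|y-x|
 \qquad\text{for }(\w,x)\in\M,\ |y-x|\le\rho
\end{equation}
and $t\ge0$. It is \emph{hyperbolic repulsive} if this holds for $t\le0$, and
\emph{nonhyperbolic} if neither occurs. By the first approximation theorem, $\M$
is hyperbolic attractive (resp.\ repulsive) if and only if $f_x+\lb\prec0$
(resp.\ $\succ0$) along one, and hence all, of its orbits. (For necessity, let
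$y\to x$ in \eqref{eq:hyp}. For sufficiency, note that the difference of the two
solutions solves a linear equation whose coefficient is uniformly close to
$f_x+\lb$ as long as the difference is small.)

Let $[-\lb_+,-\lb_-]$ be the Sacker and Sell spectrum of $a$ \cite{ss}. By its
definition, $x'=(a(\w{\cdot}t)+\lb)\,x$ has an exponential dichotomy exactly when
$\lb\notin[\lb_-,\lb_+]$. That is, for any $\w\in\Omega$,
\begin{equation}\label{eq:spec}
 a(\w{\cdot}t)+\lb\prec0\iff\lb<\lb_-\,,\qquad
 a(\w{\cdot}t)+\lb\succ0\iff\lb>\lb_+\,.
\end{equation}

\begin{lemma}\label{lem:avoid}
Let the graph $\M$ of a continuous $\tau_\lb$-equilibrium $b$ be hyperbolic
attractive (resp.\ repulsive). If the backward (resp.\ forward) semiorbit of a
point $(\w,x_0)\notin\M$ is bounded, then its limit set does not meet $\M$.
\end{lemma}
\begin{proof}
Otherwise $|u_\lb(t_n,\w,x_0)-b(\w{\cdot}t_n)|\le\rho$ for a sequence
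$t_n\to-\infty$ (resp.\ $t_n\to\infty$). Then \eqref{eq:hyp} gives
$|x_0-b(\w)|\le C\rho\,e^{-c|t_n|}\to0$, which is false.
\end{proof}

\subsection{Strict concavity}
Conditions (g2) and (g3) will be used only through the gap between $g$ and its
tangent lines,
\[
 D(\w,x,y)=g(\w,x)+g_x(\w,x)\,(y-x)-g(\w,y)\ge0\,.
\]

\begin{lemma}\label{lem:gap}
If $x,y\colon\R\to\R$ are continuous and bounded and $\inf|x-y|>0$, then
$D(\w{\cdot}t,x(t),y(t))\succ0$ for every $\w\in\Omega$.
\end{lemma}
\begin{proof}
Let the compact interval $J$ contain the values of $x$ and $y$, and let $d(\w)$ be
the minimum of $D(\w,p_1,p_2)$ for $p_1,p_2\in J$ with $|p_1-p_2|\ge\inf|x-y|$.
Then $d$ is continuous and nonnegative, and $d(\w_J)>0$. By minimality, the open
sets $\{\w\colon\int_0^Td(\w{\cdot}\xi)\,d\xi>0\}$, which increase with $T$, cover
$\Omega$. By compactness, there are $T,\eta>0$ such that this integral is at least
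$\eta$ for all $\w$. Hence
$\int_s^td(\w{\cdot}\xi)\,d\xi\ge\eta\,(t-s)/T-\eta$ for $s\le t$.
\end{proof}

\section{The three bifurcation patterns}\label{sec:main}
The next result contains Theorem~3.1 of \cite{dno2}, since the hypotheses of that
theorem imply (g1)--(g3). The names of the patterns are those of \cite{dno2}, and
the \emph{bifurcation points} are the values of $\lb$ at which the number of
minimal sets is not locally constant.

\begin{theorem}\label{th:main}
Assume {\rm(g1)--(g3)}. The set $\M_0$ is hyperbolic attractive for $\lb<\lb_-$,
nonhyperbolic for $\lb\in[\lb_-,\lb_+]$, and hyperbolic repulsive for $\lb>\lb_+$.
For $\lb>\lb_+$ there are exactly two other minimal sets: the graphs of
$\alpha_\lb<0$ and $\beta_\lb>0$, both hyperbolic attractive. At least one of
$\alpha_\lb$ and $\beta_\lb$ collides with $0$ as $\lb\downarrow\lb_+$.

If $\beta_\lb$ does, then one of the following cases occurs.
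\begin{enumerate}[label=\rm(\roman*)]
\item {\rm(Local saddle-node and transcritical bifurcations).} There is
$\lb_0<\lb_-$ with these properties.
\begin{itemize}
\item[-] For $\lb<\lb_0$, $\A_\lb=\M_0$.
\item[-] For $\lb=\lb_0$, there is exactly one minimal set besides $\M_0$. It is
negative and nonhyperbolic.
\item[-] For $\lb\in(\lb_0,\lb_-)$, there are exactly two minimal sets besides
$\M_0$: the graph of $\alpha_\lb$, which is hyperbolic attractive, and the graph of
a continuous map $\kappa_\lb$ with $\alpha_\lb<\kappa_\lb<0$, which is hyperbolic
repulsive. The map $\kappa_\lb$ increases strictly with $\lb$. It collides with
$\alpha_\lb$ as $\lb\downarrow\lb_0$, and with $0$ as $\lb\uparrow\lb_-$.
\item[-] For $\lb\in[\lb_-,\lb_+]$, the only minimal set besides $\M_0$ is the
graph of $\alpha_\lb<0$, which is hyperbolic attractive.
\end{itemize}
Thus the bifurcation points are $\lb_0$, $\lb_-$ and $\lb_+$. At $\lb_0$ there is
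a saddle-node bifurcation and $\A_\lb$ is discontinuous. The transcritical
bifurcation on $[\lb_-,\lb_+]$ is classical if $\lb_-=\lb_+$ and generalized
otherwise.
\item {\rm(Global classical pitchfork bifurcation).} For $\lb\le\lb_+$ the only
minimal set is $\M_0$, and $\A_\lb=\M_0$ for $\lb<\lb_-$. Both $\alpha_\lb$ and
$\beta_\lb$ collide with $0$ as $\lb\downarrow\lb_+$, which is the only
bifurcation point.
\item {\rm(Global generalized pitchfork bifurcation).} $\lb_-<\lb_+$, and there is
$\lb_0\in[\lb_-,\lb_+)$ with these properties. For $\lb<\lb_0$ the only minimal
set is $\M_0$, and $\A_\lb=\M_0$ for $\lb<\lb_-$. For $\lb\in(\lb_0,\lb_+]$, the
only minimal set besides $\M_0$ is the graph of $\alpha_\lb<0$, which is
hyperbolic attractive. The bifurcation points are $\lb_0$ and $\lb_+$.
\end{enumerate}
If $\alpha_\lb$ collides with $0$ as $\lb\downarrow\lb_+$, the possible diagrams
are the images of these under $x\mapsto-x$. In all cases, the hyperbolic branches
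depend continuously on $\lb$ in the uniform norm.
\end{theorem}

The proof requires three lemmas and a proposition about the half-line $x>0$. Call
a solution $x$ \emph{persistent} if it is defined on $\R$ and
$0<\inf x\le\sup x<\infty$. The solutions in a positive minimal set are
persistent, and the orbit closure of a persistent solution contains a positive
minimal set. When working over a fixed $\w$, we omit the argument $\w{\cdot}t$ of
$g$, $a$ and $D$. For a persistent solution $x$ we put
\[
 \ell_x=x\,g_x(x)\,,
\]
and we call $x$ \emph{attractive} if $\ell_x\prec0$ and \emph{repulsive} if
$\ell_x\succ0$. Since $f_x(x)+\lb=(\log x)'+\ell_x$ and $\log x$ is bounded, a
positive minimal set is hyperbolic attractive or repulsive exactly when its
solutions are attractive or repulsive.

The first lemma is the core of the argument.

\begin{lemma}\label{lem:key}
Let $x$ and $y$ be persistent solutions over the same $\w$, for $\lb$ and $\mu$
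respectively, with $\mu\le\lb$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $x$ is attractive, then $x\ge y$. If $x$ is repulsive, then $x\le y$. The
inequalities are strict if $\mu<\lb$.
\item Suppose that $\inf|x-y|>0$ or that $\mu<\lb$. If $x\ge y$, then $x$ is
attractive. If $x\le y$, then $x$ is repulsive.
\end{enumerate}
\end{lemma}
\begin{proof}
The bounded function $r=x/y-1$ satisfies $r'=(x/y)(g(x)-g(y)+\lb-\mu)$. Since
$g(x)-g(y)=g_x(x)(x-y)+D(x,y)$, this reads
\begin{equation}\label{eq:key}
 r'=\ell_x\,r+q\,,\qquad q=\frac xy\,\big(D(x,y)+\lb-\mu\big)\ge0\,.
\end{equation}

(i) By \eqref{eq:key}, $r(t)\ge r(s)\exp\int_s^t\ell_x$ for $s\le t$. If
$\ell_x\prec0$, letting $s\to-\infty$ gives $r(t)\ge0$. If $\ell_x\succ0$, dividing
by the exponential and letting $t\to\infty$ gives $r(s)\le0$. If $\mu<\lb$, then
$r'>0$ at any zero of $r$. As $r$ does not change sign, it has no zeros.

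(ii) If $\inf|x-y|>0$, then $\inf|r|>0$, and $q\succ0$ by Lemma~\ref{lem:gap}. As
$q\ge0$ and $r$ is bounded, $q/|r|\succ0$. The identity
\[
 \ell_x=(\log|r|)'-q/r
\]
then gives $\ell_x\prec0$ if $r>0$, and $\ell_x\succ0$ if $r<0$. If $\mu<\lb$, then
$\inf q>0$. The pair $(r+\ep,\,q-\ep\ell_x)$ satisfies the same linear equation as
$(r,q)$. Take $\ep>0$ if $x\ge y$ and $\ep<0$ if $x\le y$, so small that
$\inf(q-\ep\ell_x)>0$. Then $|r+\ep|\ge|\ep|$, and the same argument applies to
this pair.
\end{proof}

The second lemma relates the other solutions to the stability of $\M_0$.

\begin{lemma}\label{lem:zero}
\begin{enumerate}[label=\rm(\roman*)]
\item Let $x$ be a persistent solution for $\lb$. If $x$ is repulsive, then
$\lb<\lb_-$. If $\lb\ge\lb_+$, then $x$ is attractive.
\item If $\tau_\lb$ has both a positive and a negative minimal set, then
$\lb>\lb_+$.
\end{enumerate}
\end{lemma}
\begin{proof}
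(i) We have $(\log x)'=g(x)+\lb=\ell_x+a+\lb+D(x,0)$, so Lemma~\ref{lem:gap} gives
\[
 \ell_x+a+\lb\prec0\,.
\]
If $\ell_x\succ0$, then $a+\lb\prec0$, and $\lb<\lb_-$ by \eqref{eq:spec}. If
$\lb\ge\lb_+$, take $\ep>0$ with $\ell_x+a+\lb+\ep\prec0$. Since $a+\lb+\ep\succ0$
by \eqref{eq:spec}, we get $\ell_x\prec0$.

(ii) Take solutions $x>0>y$ in the two sets, over the same $\w$. From
$g(x)=a+g_x(0)\,x-D(0,x)$ we get
\[
 (1/x)'=-(a+\lb)/x-g_x(0)+D(0,x)/x\,,
\]
and likewise for $y$. The function $v=1/x-1/y$ lies between two positive
constants, and subtracting the two equations yields
\[
 a+\lb=-(\log v)'+\frac1v\left(\frac{D(0,x)}{x}+\frac{D(0,y)}{|y|}\right).
\]
So $a+\lb\succ0$ by Lemma~\ref{lem:gap}, which means that $\lb>\lb_+$.
\end{proof}

Now we define the threshold of the positive half-line:
\[
 \lb^u=\inf\{\lb\in\R\colon\ \tau_\lb\text{ has a positive minimal set}\}\,.
\]
The third lemma includes the form of the usual continuation of hyperbolic
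solutions that we need.

\begin{lemma}\label{lem:threshold}
We have $-\infty<\lb^u\le\lb_+$. If there is an attractive or a repulsive
persistent solution for $\lb$, then $\lb>\lb^u$.
\end{lemma}
\begin{proof}
By (g1), $\sup g<\infty$. If $\lb<-\sup g$, every positive solution satisfies
$(\log x)'\le\sup g+\lb<0$, so none is persistent. If $\lb>\lb_+$, then $\M_0$ is
hyperbolic repulsive. By Lemma~\ref{lem:avoid}, the forward limit set of a point
$(\w,1)$ misses $\M_0$, so it contains a positive minimal set. This proves the
bounds.

Let $x$ be attractive or repulsive. Then $v'=\ell_xv+1$ has a bounded solution on
$\R$, given respectively by
\[
 v(t)=\int_{-\infty}^te^{\int_s^t\ell_x}\,ds\qquad\text{or}\qquad
 v(t)=-\int_t^\infty e^{-\int_t^s\ell_x}\,ds\,.
\]
Put $y=xe^{-\ep v}$. As $g_x$ is uniformly continuous on compact sets,
$g(y)=g(x)-\ep\ell_xv+o(\ep)$ uniformly in $t$. Hence, for small $\ep>0$,
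\[
 y'/y=g(x)+\lb-\ep\ell_xv-\ep\le g(y)+\lb-\ep/2\,.
\]
By \eqref{eq:lower}, $\beta_{\lb-\ep/2}(\w{\cdot}t)\ge y(t)$ is a persistent
solution for $\lb-\ep/2$. Therefore $\lb^u\le\lb-\ep/2$.
\end{proof}

These lemmas determine the whole diagram on the positive half-line.

\begin{proposition}\label{prop:half}
\begin{enumerate}[label=\rm(\roman*)]
\item If $\lb<\min(\lb^u,\lb_-)$, then $\beta_\lb\equiv0$.
\item If $\lb>\lb^u$, then the graph of $\beta_\lb$ is a positive hyperbolic
attractive minimal set. There is another positive minimal set if and only if
$\lb<\lb_-$. In that case it is unique, it is hyperbolic repulsive, and it is the
graph of a continuous map $\kappa_\lb<\beta_\lb$. The maps $\beta_\lb$ and
$\kappa_\lb$ are respectively strictly increasing and strictly decreasing in
$\lb$, and continuous in $\lb$ for the uniform norm.
\item For $\lb=\lb^u$ there is at most one positive minimal set, and it is
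nonhyperbolic. There is none if $\lb^u=\lb_+$.
\item If $\lb^u<\lb_-$, then $\tau_{\lb^u}$ has a positive minimal set, and
$\kappa_\lb$ collides with $\beta_\lb$ as $\lb\downarrow\lb^u$ and with $0$ as
$\lb\uparrow\lb_-$.
\item $\beta_\lb$ collides with $0$ as $\lb\downarrow\lb_+$ if and only if
$\lb^u=\lb_+$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Here $\M_0$ is hyperbolic attractive. If $\beta_\lb(\w)>0$ for some $\w$, then
the backward limit set of $(\w,\beta_\lb(\w))$ misses $\M_0$ by
Lemma~\ref{lem:avoid}. So it contains a positive minimal set, contrary to
$\lb<\lb^u$.

(ii) There is a persistent solution $y$ for some $\mu<\lb$, over some $\w$. By
\eqref{eq:lower}, $\beta_\lb(\w{\cdot}t)\ge y(t)$, so this solution is persistent,
and it is attractive by Lemma~\ref{lem:key}(ii). Its orbit closure contains a
positive minimal set $\M$, all of whose solutions are attractive. Each of them
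lies below the solution given by $\beta_\lb$ over the same base point, which is
thus persistent, and also above it by Lemma~\ref{lem:key}(i). Hence $\M$ is the
graph of $\beta_\lb$. This map is continuous because its graph is compact.

Let $\mathcal N\ne\M$ be a positive minimal set. Its solutions lie below
$\beta_\lb$ and are separated from it, so they are repulsive by
Lemma~\ref{lem:key}(ii). Then $\lb<\lb_-$ by Lemma~\ref{lem:zero}(i). By
Lemma~\ref{lem:key}(i), there is at most one repulsive solution for $\lb$ over each
base point. Hence $\mathcal N$ is unique and is the graph of a map $\kappa_\lb$,
again continuous. Conversely, if $\lb<\lb_-$, then both $\M_0$ and $\M$ are
hyperbolic attractive. By Lemma~\ref{lem:avoid}, the backward limit set of a point
strictly between them misses both, so it contains a second positive minimal set.

Strict monotonicity in $\lb$ is Lemma~\ref{lem:key}(i). To prove continuity at
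$\lb_1$, fix $\mu\in(\lb^u,\lb_1)$. A one-sided limit of $\beta_\lb$ at $\lb_1$ is
a bounded $\tau_{\lb_1}$-equilibrium above $\beta_\mu$, so its solutions are
attractive by Lemma~\ref{lem:key}(ii). A one-sided limit of $\kappa_\lb$ at
$\lb_1<\lb_-$ is bounded away from $0$ and below $\kappa_\mu$, so its solutions are
repulsive. By Lemma~\ref{lem:key}(i), these limits are $\beta_{\lb_1}$ and
$\kappa_{\lb_1}$. The convergence is uniform by Dini's theorem.

(iii) By Lemma~\ref{lem:threshold}, no persistent solution for $\lb^u$ is
attractive or repulsive, so a positive minimal set is nonhyperbolic. Two such sets
would give two separated persistent solutions over the same $\w$, and the upper
one would be attractive by Lemma~\ref{lem:key}(ii). If $\lb^u=\lb_+$, any
persistent solution would be attractive by Lemma~\ref{lem:zero}(i).

(iv) Fix $\mu\in(\lb^u,\lb_-)$. The monotone limits of $\kappa_\lb$ and $\beta_\lb$
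as $\lb\downarrow\lb^u$ are $\tau_{\lb^u}$-equilibria between $\kappa_\mu$ and
$\beta_\mu$. Lemma~\ref{lem:cont} provides a positive minimal set for each of
them. By (iii) it is the same set, so the two limits agree on a residual set.

The monotone limit of $\kappa_\lb$ as $\lb\uparrow\lb_-$ is a
$\tau_{\lb_-}$-equilibrium between $0$ and $\kappa_\mu$. By (ii), the only positive
$\tau_{\lb_-}$-minimal set is the graph of $\beta_{\lb_-}>\kappa_\mu$. So the set
provided by Lemma~\ref{lem:cont} is $\M_0$, and the limit vanishes on a residual
set.

(v) If $\lb^u<\lb_+$, then $\beta_\lb\ge\beta_{\lb_+}>0$ for $\lb>\lb_+$, and there
is no collision. If $\lb^u=\lb_+$, the monotone limit of $\beta_\lb$ as
$\lb\downarrow\lb_+$ is a nonnegative $\tau_{\lb_+}$-equilibrium. By (iii), the set
provided by Lemma~\ref{lem:cont} is $\M_0$, so the limit vanishes on a residual
set.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{th:main}}]
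The assertions about $\M_0$ are \eqref{eq:spec}. The change $x\mapsto-x$ replaces
$g(\w,x)$ by $g(\w,-x)$, which preserves (g1)--(g3) and $a$. So
Proposition~\ref{prop:half} has a mirror image for the negative minimal sets, with
$\alpha_\lb$ in the role of $\beta_\lb$ and with a threshold
$\lb^l\in(-\infty,\lb_+]$. Part (ii) of the two versions gives the description for
$\lb>\lb_+$ and the continuity of the branches.

If both thresholds were smaller than $\lb_+$, then $\tau_{\lb_+}$ would have
minimal sets of both signs, contrary to Lemma~\ref{lem:zero}(ii). Hence
\[
 \max(\lb^l,\lb^u)=\lb_+\,,
\]
and $\alpha_\lb$ or $\beta_\lb$ collides with $0$ as $\lb\downarrow\lb_+$, by part
(v).

Suppose that $\beta_\lb$ does; the other case is symmetric. Then $\lb^u=\lb_+$ by
part (v). There is no positive minimal set for $\lb\le\lb_+$, by the definition of
$\lb^u$ and part (iii), and $\beta_\lb\equiv0$ for $\lb<\lb_-$, by part (i). Put
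$\lb_0=\lb^l$. There is no negative minimal set for $\lb<\lb_0$, and the mirror
image of part (i) gives $\A_\lb=\M_0$ for $\lb<\min(\lb_0,\lb_-)$. The rest is read
off the mirror image of the proposition.
\begin{itemize}
\item[-] If $\lb_0<\lb_-$, parts (ii), (iii) and (iv) give case (i). The attractor
is discontinuous at $\lb_0$, because it equals $\M_0$ for $\lb<\lb_0$ and contains
a negative minimal set for $\lb=\lb_0$.
\item[-] If $\lb_0=\lb_+$, parts (iii) and (v) give case (ii).
\item[-] If $\lb_-\le\lb_0<\lb_+$, part (ii) gives case (iii).\qedhere
\end{itemize}
\end{proof}

Conditions (g1)--(g3) are strictly weaker than those of \cite{dno2}, already for
autonomous equations. For $f(x)=-x^3+x\cos x$ we have $g''(x)=-2-\cos x<0$, so
Theorem~\ref{th:main} applies. But $f'''(x)=x\sin x-3\cos x-6$ changes sign, so
$f$ is not d-concave. Families realizing each of the three cases are constructed
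in Sections~4--6 of \cite{dno2}.

\end{document}
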